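\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Many Nodal Domains Without the Local Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganguly, McKenzie, Mohanty, and Srivastava showed that in a random $d$-regular graph, all eigenvectors with eigenvalue at most $-2\sqrt{d-2}-\alpha$ have $\Omega(n/\mathrm{polylog}(n))$ nodal domains. We give a short proof that needs neither $\ell_\infty$ delocalization nor girth estimates. It also raises the bound to $n/\omega(n)$ for any $\omega(n)\to\infty$.
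\end{abstract}

\section{Introduction}
An eigenfunction of high energy is expected to change sign often. Courant's theorem and its version for graphs \cite{DGLS} bound the number of regions of constant sign from above, but lower bounds are much harder to obtain. On a graph $G=(V,E)$ these regions are defined as follows.

\begin{definition}[Nodal domains]
The (\emph{weak}) \emph{nodal domains} of $f:V\to\R$ are the maximal connected subgraphs of $G$ on which $f\ge0$ throughout or $f\le 0$ throughout. A nodal domain with one vertex is a \emph{singleton}.
\end{definition}

Every vertex of the set
\[
    S(f):=\{v\in V:\ f(u)f(v)<0\text{ for all }u\sim v\}
\]
is a singleton nodal domain. Ganguly, McKenzie, Mohanty, and Srivastava \cite{GMMS} proved that the most negative eigenvectors of a random regular graph have many singletons. We give a simpler proof of their theorem, in the following stronger form.

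\begin{theorem}\label{thm:main}
For all $d\ge3$ and $\alpha,\eps>0$ there is $c>0$ such that the following holds for large $n$. With probability at least $1-\eps$, every adjacency eigenvector of a random $d$-regular graph on $n$ vertices with eigenvalue $\lambda\le-2\sqrt{d-2}-\alpha$ has at least $cn$ singleton nodal domains.

Consequently, if $\omega(n)\to\infty$, then with probability $1-o(1)$ every such eigenvector has at least $n/\omega(n)$ singleton nodal domains.
\end{theorem}

The main theorem of \cite{GMMS} is the second assertion with $\Omega(n/\log^Cn)$ in place of $n/\omega(n)$, for an absolute constant $C\le301$. It follows by taking $\omega(n)=\log n$.

We quote two results, both of which are also used in \cite{GMMS}: the edge expansion of small sets, and the theorem of Backhausz and Szegedy \cite{BS} that local limits of almost eigenvectors are Gaussian. The difficulty is that the Gaussian limit may be identically zero, in which case it says nothing about signs. In \cite{GMMS} this case is treated with the $\ell_\infty$ bound that Huang and Yau \cite{HY} derive from their local law, together with bicycle-freeness, Kesten's bound for trees, and the spanning forest polytope. We replace all four by one elementary inequality about level sets (Lemma~\ref{lem:levels}), applied twice.

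\subsection{History and Related Work}
\noindent{\em Random Graphs.}
Dekel, Lee, and Linial \cite{DLL} proved that eigenvectors of dense Erd\H{o}s--R\'enyi graphs have a bounded number of nodal domains, and found experimentally that sparse regular graphs behave differently. This was confirmed at high energy in \cite{GMMS}, which is the work closest to ours. We keep two of its ideas. The first is to separate localized from delocalized vectors and to treat the latter with \cite{BS}. The second is that a vertex outside $S(f)$ meets at most $d-1$ edges on which $f$ changes sign, which accounts for the threshold $2\sqrt{d-2}$.

\medskip
\noindent{\em Random Matrix Theory and Graph Limits.}
Dembo and McKenzie \cite{DM} have streamlined and generalized the proof of \cite{BS}. The Gaussian limit is now known to have variance one in two regimes. He, Huang, and Yau \cite{HHY} treat any fixed number of extreme eigenvectors. He, Huang, and Wang \cite{HHW} treat all eigenvalues in a fixed compact subinterval of $(-2\sqrt{d-1},2\sqrt{d-1})$. For negative subintervals their result gives linearly many singletons, even outside the window of Theorem~\ref{thm:main}. Both papers rely on local laws, and their statements leave out the eigenvalues between the two regimes, which Theorem~\ref{thm:main} includes. We use neither.

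\medskip
\noindent{\em Deterministic Bounds.}
Our Lemma~\ref{lem:form} is a variant of Hayes's bound on the spectral radius of a graph with an orientation of small outdegree \cite{Hayes}. Integration over level sets is familiar from the proof of Cheeger's inequality. Delocalization has been deduced from girth in \cite{BL,GS}. A closer relative of our Lemma~\ref{lem:lp} is the work of Guruswami, Manohar, and Mosheiff \cite{GMM}, who use expansion to show that kernels of sparse random biregular matrices are $\ell_p$-spread for $p<2$. Our proof of that lemma starts from the standard lift of an adjacency eigenvector to a nonbacktracking eigenvector (see e.g.\ \cite{Ana}). Finally, we pass between exponents with the Mazur map $x\mapsto\sgn(x)|x|^\theta$, which Matou\v{s}ek \cite{Mat} used for the same purpose in Poincar\'e inequalities on expanders.

\subsection{Low degree case}\label{sec:warmup}
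The starting point is easiest to see when $d=3$. Let $f$ be an eigenvector with eigenvalue $\lambda\le-2-\alpha$. Bound $-2f(u)f(v)$ by $f(u)^2+f(v)^2$ on the edges with $f(u)f(v)<0$, and by zero on the other edges. This gives
\[
    (2+\alpha)\sum_{v\in V}f(v)^2\le-2\sum_{\{u,v\}\in E}f(u)f(v)\le2\sum_{v\in V}f(v)^2+\sum_{v\in S(f)}f(v)^2.
\]
So the singletons carry at least an $\alpha$ fraction of the $\ell_2$ mass of $f$. Two tasks remain: to prove a mass bound of this kind for every $d$, and to turn it into a count.

\subsection{Proof outline and organization}
Section~\ref{sec:prelim} states the two quoted results. The next two sections show that the singletons of a high energy \emph{almost} eigenvector $h$ carry a constant fraction of its $\ell_2$ mass. Section~\ref{sec:either} does this when the $\ell_1$ norm of $h$ is large, and Section~\ref{sec:form} does it when that norm is small. In Section~\ref{sec:lp} we show that an exact eigenvector $f$ is delocalized in $\ell_p$ for every $p<2$. In Section~\ref{sec:many} we apply the mass bound to $h=\sgn(f)|f|^\theta$ with $\theta$ slightly below $1$. This vector has the same singletons as $f$, and H\"older's inequality then counts them.

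\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout, $d\ge3$ is fixed and $G=(V,E)$ is a simple $d$-regular graph on $n$ vertices with adjacency matrix $A$. A random $d$-regular graph is a uniformly chosen such graph. \emph{All norms are normalized}: for $f,h\in\R^V$,
\[
    \E f:=\frac1n\sum_{v\in V}f(v),\qquad\langle f,h\rangle:=\E[fh],\qquad\|f\|_p:=(\E|f|^p)^{1/p}.
\]
Thus $\|f\|_p$ is nondecreasing in $p>0$. For $U\subseteq V$, we write $\one_U$ for its indicator and $e(U)$ for the number of edges with both ends in $U$.

\subsection{Graph theory}
The following standard fact is proved by a union bound.

\begin{theorem}[{Edge expansion \cite[Theorem 4.16]{HLW}}]\label{thm:expansion}
For every $\delta>0$ there is $\xi=\xi(d,\delta)>0$ such that, with probability $1-o(1)$, every set $U$ of at most $\xi n$ vertices of a random $d$-regular graph sends at least $(d-2-\delta)|U|$ edges to its complement.
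\end{theorem}

\begin{definition}
Put $K_\delta:=d/(2\xi(d,\delta))$. We call $G$ \emph{$\delta$-sparse} if
\begin{equation}\label{eq:sparse}
    e(U)\le(1+\delta)|U|+K_\delta\frac{|U|^2}{n}\qquad\text{for all }U\subseteq V.
\end{equation}
\end{definition}

For each fixed $\delta>0$, a random $d$-regular graph is $\delta$-sparse with probability $1-o(1)$. Indeed, if $|U|\le\xi n$ then Theorem~\ref{thm:expansion} gives $2e(U)\le(2+\delta)|U|$, and otherwise $e(U)\le d|U|/2\le K_\delta|U|^2/n$.

\subsection{Gaussian limits}
For $h\in\R^V$, let $\nu_h$ be the law of $(h(v),h(u_1),\dots,h(u_d))$, where $v$ is a uniformly random vertex and $u_1,\dots,u_d$ are its neighbors in uniformly random order. We compare laws on $\R^{d+1}$ in the L\'evy--Prokhorov distance, which metrizes weak convergence. Gaussian laws are allowed to be degenerate, and include the point mass at $0$.

\begin{theorem}[Backhausz and Szegedy \cite{BS}]\label{thm:BS}
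For every $\eps>0$ there is $\tau>0$ such that, for large $n$, a random $d$-regular graph has the following property with probability at least $1-\eps$. If $\|h\|_2=1$ and $\|Ah-\lambda h\|_2\le\tau$ for some $\lambda\in[-d,0]$, then $\nu_h$ is within distance $\eps$ of a centered Gaussian law.
\end{theorem}

This is the radius one case of the main theorem of \cite{BS} (Theorem 2 in the arXiv version; see also the statement in \cite[Theorem 1.4]{DM}).\footnote{In \cite{BS} the hypothesis is $\E h=0$ in place of $\lambda\le0$. Since $\E[Ah-\lambda h]=(d-\lambda)\E h$, our hypothesis gives $|\E h|\le\tau/d$. Centering and renormalizing therefore moves $h$ by $O(\tau)$ in $\|\cdot\|_2$, so our form follows after decreasing $\tau$.} That theorem also identifies the Gaussian as a multiple $\sigma\in[0,1]$ of a Gaussian wave on the $d$-regular tree, which we will not need.

\section{Either small $\ell_1$ norm or many nodal domains}\label{sec:either}
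Unlike the $\ell_2$ norm, the $\ell_1$ norm of a unit vector survives in a weak limit. A lower bound on it therefore rules out the zero Gaussian.

\begin{lemma}\label{lem:gauss}
For every $\beta>0$, the following holds for all sufficiently small $\eta>0$, depending only on $d$ and $\beta$. Let $G$ be $d$-regular, let $\lambda\in[-d,-2]$, and suppose that
\[
    \|h\|_2=1,\qquad\|h\|_1\ge\beta,\qquad\|Ah-\lambda h\|_2\le\eta,
\]
and that $\nu_h$ is within distance $\eta$ of a centered Gaussian law. Then at least $\eta n$ vertices $v\in S(h)$ have $h(v)>1$. In particular, $\|h\one_{S(h)}\|_2^2\ge\eta$.
\end{lemma}
\begin{proof}
The claim is that $\nu_h(O)\ge\eta$ for the open set $O:=\{x:\ x_0>1,\ x_1<0,\dots,x_d<0\}$. Suppose there are counterexamples $(G_k,h_k,\lambda_k,\eta_k)$ with $\eta_k\to0$. Each coordinate has second moment $1$ under $\nu_{h_k}$. So along a subsequence, $\lambda_k\to\lambda\le-2$ and $\nu_{h_k}$ converges weakly to the law of a vector $X=(X_0,\dots,X_d)$. This law is also a weak limit of centered Gaussian laws, so $X$ is a centered Gaussian vector. By uniform integrability $\E|X_0|\ge\beta$, so $X_0$ has positive variance.

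In the limit, $X_1+\dots+X_d=\lambda X_0$ almost surely, and the law of $X$ is invariant under permutations of $X_1,\dots,X_d$. Hence $\E[X_0X_i]=\frac\lambda d\E[X_0^2]$ for $1\le i\le d$. The variables $Y_i:=X_i-\frac\lambda dX_0$ are thus uncorrelated with $X_0$, and so they are jointly independent of it. Choose $t\ge1$ with $\Pr[\max_iY_i<t]>0$. The event $\{\max_iY_i<t,\ X_0>dt\}$ has positive probability and implies $X\in O$. By the portmanteau theorem $\liminf_k\nu_{h_k}(O)>0$, contradicting $\nu_{h_k}(O)<\eta_k$.
\end{proof}

\section{Quadratic form bounds}\label{sec:form}
In this section we sharpen the computation of Section~\ref{sec:warmup}, at the cost of an error term controlled by the $\ell_1$ norm. We first extend \eqref{eq:sparse} from sets to functions.

\begin{lemma}\label{lem:levels}
If $G$ is $\delta$-sparse, then every $W:V\to[0,\infty)$ satisfies
\[
    \frac1n\sum_{\{u,v\}\in E}\min\{W(u),W(v)\}\le(1+\delta)\,\E W+K_\delta\big(\E\sqrt W\big)^2.
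\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:sparse} to $U=\{v:W(v)>t\}$ and integrate over $t>0$ to get
\[
    \sum_{\{u,v\}\in E}\min\{W(u),W(v)\}\le(1+\delta)\sum_{v\in V}W(v)+\frac{K_\delta}n\sum_{u,v\in V}\min\{W(u),W(v)\}.
\]
In the last sum, bound each minimum by $\sqrt{W(u)W(v)}$.
\end{proof}

\begin{lemma}\label{lem:form}
If $G$ is $\delta$-sparse, then for all $h\in\R^V$ and $r\ge1$,
\[
    -\langle h,Ah\rangle\le\Big(r+\frac{d-2}r+r\delta\Big)\|h\|_2^2+\frac1r\|h\one_{S(h)}\|_2^2+rK_\delta\|h\|_1^2.
\]
\end{lemma}
\begin{proof}
For real $x$ and $y$, the AM--GM inequality gives
\[
    -2xy\le\frac1r\max\{x^2,y^2\}+r\min\{x^2,y^2\}=\frac{x^2+y^2}r+\Big(r-\frac1r\Big)\min\{x^2,y^2\}.
\]
Use this on the edges with $h(u)h(v)<0$, and use $-2h(u)h(v)\le0$ on the others. A vertex meets $d$ edges of the first kind if it lies in $S(h)$, and at most $d-1$ otherwise. Therefore
\[
    -\langle h,Ah\rangle\le\frac{(d-1)\|h\|_2^2+\|h\one_{S(h)}\|_2^2}r+\Big(r-\frac1r\Big)\frac1n\sum_{\{u,v\}\in E}\min\{h(u)^2,h(v)^2\}.
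\]
Now apply Lemma~\ref{lem:levels} with $W=h^2$.
\end{proof}

\section{Edge expansion implies $\ell_p$-delocalization}\label{sec:lp}
The next lemma takes the place of the $\ell_\infty$ bound of \cite{HY}. The idea is that for $p<2$, the eigenvector equation makes $\ell_p$ mass grow by a constant factor at each nonbacktracking step. Lemma~\ref{lem:levels} does not allow such growth to take place within a small set.

\begin{lemma}\label{lem:lp}
For every $p\in(1,2)$ there are $\delta,C>0$, depending only on $d$ and $p$, such that every eigenvector $f$ of a $\delta$-sparse $d$-regular graph with eigenvalue $\lambda\le0$ satisfies $\|f\|_p\le C\|f\|_1$.
\end{lemma}
\begin{proof}
In this proof $\lesssim$ and $\asymp$ hide positive constants depending only on $d$ and $p$. Let $q:=d-1$. Since $q^{1-p/2}>1$, we can fix $\gamma\in(0,\sqrt q/2)$ so small that
\[
    \rho:=q^{1-p}(\sqrt q-2\gamma)^p>1.
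\]
Put $s:=\sqrt q-\gamma$, and note that $s+q/s>2\sqrt q$.

\paragraph{Case 1: $|\lambda|>s+q/s$.}
Lemma~\ref{lem:form} with $r=\sqrt q$, together with $\|f\one_{S(f)}\|_2\le\|f\|_2$, gives
\[
    (s+q/s)\|f\|_2^2\le(2+\delta)\sqrt q\,\|f\|_2^2+\sqrt q\,K_\delta\|f\|_1^2.
\]
For a small enough $\delta=\delta(d,p)$ this yields $\|f\|_p\le\|f\|_2\lesssim\|f\|_1$.

\paragraph{Case 2: $|\lambda|\le s+q/s$.}
Let $a,b\in\mathbb C$ satisfy $a+b=\lambda$ and $ab=q$. Either $|a|=|b|=\sqrt q$, or $a$ and $b$ are real and $|a|+q/|a|=|b|+q/|b|=|\lambda|$. As $t+q/t$ decreases on $(0,\sqrt q]$, in both cases $s\le|a|,|b|\le d$. For each ordered pair $(u,v)$ of adjacent vertices, define
\[
    g(u,v):=af(v)-f(u),\qquad w(u,v):=|g(u,v)|+\gamma|f(v)|.
\]
Since $|f(u)|\le|g(u,v)|+d|f(v)|$, we have
\begin{equation}\label{eq:compare}
    w(u,v)\asymp|f(u)|+|f(v)|\asymp w(v,u).
\end{equation}

Fix $(u,v)$, and let $\sum_x'$ denote the sum over the $q$ neighbors $x\ne u$ of $v$. By the eigenvector equation,
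\[
    {\sum_x}'f(x)=\lambda f(v)-f(u)=g(u,v)+bf(v),\qquad\text{and so}\qquad{\sum_x}'g(v,x)=a\,g(u,v).
\]
The triangle inequality now gives
\[
    {\sum_x}'w(v,x)\ge|a||g(u,v)|+\gamma\big(|b||f(v)|-|g(u,v)|\big)\ge(\sqrt q-2\gamma)\,w(u,v).
\]
By convexity of $t\mapsto t^p$, it follows that $\sum_x'w(v,x)^p\ge\rho\,w(u,v)^p$.

Define $W(v):=\sum_{x\sim v}w(v,x)^p$, with the sum taken over all $d$ neighbors. Since $\rho>1$, \eqref{eq:compare} provides $\kappa=\kappa(d,p)>0$ such that for all $u\sim v$,
\[
    W(v)\ge w(v,u)^p+\rho\,w(u,v)^p\ge(1+\kappa)\big(w(v,u)^p+w(u,v)^p\big).
\]
The right side is symmetric in $u$ and $v$, so it is also a lower bound for $W(u)$. Summing over the edges, we obtain
\[
    \frac1n\sum_{\{u,v\}\in E}\min\{W(u),W(v)\}\ge(1+\kappa)\,\E W.
\]
Require also that $\delta\le\kappa/2$. Then Lemma~\ref{lem:levels} gives $\frac\kappa2\E W\le K_\delta(\E\sqrt W)^2$. Using \eqref{eq:compare} on both sides,
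\[
    \|f\|_p^p\lesssim\E W\lesssim\big(\E\sqrt W\big)^2\lesssim\big(\E|f|^{p/2}\big)^2\le\|f\|_1^p.\qedhere
\]
\end{proof}

\section{Many nodal domains}\label{sec:many}
Lemmas~\ref{lem:gauss} and~\ref{lem:form} concern $\ell_2$ mass, while Lemma~\ref{lem:lp} stops just short of $p=2$. We close the gap by raising the eigenvector to a power slightly below $1$.

\begin{lemma}\label{lem:power}
Let $f$ be an eigenvector of $A$ with eigenvalue $\lambda$, let $\theta\in(0,1)$, and put $h:=\sgn(f)|f|^\theta$. Then
\[
    \|Ah-\lambda h\|_2\le2d\sqrt{d+1}\,(1-\theta)\|h\|_2.
\]
\end{lemma}
\begin{proof}
For $t\in[0,1]$ we have $t\le t^\theta\le\theta t+1-\theta$, so $|t^\theta-t|\le1-\theta$. Fix a vertex $v$, let $B$ consist of $v$ and its neighbors, and let $M:=\max_{u\in B}|f(u)|$. If $M>0$, taking $t=|f(u)|/M$ shows that $|h(u)-M^{\theta-1}f(u)|\le(1-\theta)M^\theta$ for all $u\in B$. Since $Af=\lambda f$ and $|\lambda|\le d$,
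\[
    |(Ah-\lambda h)(v)|^2\le4d^2(1-\theta)^2M^{2\theta}\le4d^2(1-\theta)^2\sum_{u\in B}h(u)^2.
\]
This also holds if $M=0$. Average over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose constants in the following order.
\begin{itemize}
    \item Let $r:=\sqrt{d-2}$, $\delta:=\alpha/(4r)$, and $\beta:=\sqrt{\alpha/(4rK_\delta)}$.
    \item Let $0<\eta\le\min\{\alpha/4,\eps/2\}$ be small enough for Lemma~\ref{lem:gauss}.
    \item Let $0<\tau\le\eta$ be given by Theorem~\ref{thm:BS}, applied with $\eta$ in place of $\eps$.
    \item Let $\theta\in(1/2,1)$ satisfy $2d\sqrt{d+1}\,(1-\theta)\le\tau$, and fix $p\in(2\theta,2)$.
    \item Let $\delta'$ and $C$ be the constants of Lemma~\ref{lem:lp} for this $p$.
\end{itemize}
For large $n$, with probability at least $1-\eps$, the graph is $\delta$-sparse and $\delta'$-sparse and has the property in Theorem~\ref{thm:BS}. Fix such a graph and any eigenvector $f$ with eigenvalue $\lambda\le-2r-\alpha$. Put $h:=\sgn(f)|f|^\theta$ and $S:=S(f)=S(h)$. Scale $f$ so that $\|f\|_{2\theta}=1$, that is, $\|h\|_2=1$. By Lemma~\ref{lem:power}, $\|Ah-\lambda h\|_2\le\tau$.

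We claim that
\begin{equation}\label{eq:mass}
    \|h\one_S\|_2^2\ge\eta.
\end{equation}
If $\|h\|_1\ge\beta$, this is Lemma~\ref{lem:gauss}. Otherwise Lemma~\ref{lem:form} gives
\[
    2r+\alpha-\tau\le-\langle h,Ah\rangle\le2r+\frac\alpha4+\|h\one_S\|_2^2+\frac\alpha4,
\]
and \eqref{eq:mass} follows because $\tau\le\eta\le\alpha/4$.

By Lemma~\ref{lem:lp}, $\|f\|_p\le C\|f\|_1\le C\|f\|_{2\theta}=C$. So by \eqref{eq:mass} and H\"older's inequality,
\[
    \eta\le\E\big[|f|^{2\theta}\one_S\big]\le C^{2\theta}\Big(\frac{|S|}n\Big)^{1-2\theta/p}.
\]
Hence $|S|\ge cn$ with $c:=(\eta C^{-2\theta})^{p/(p-2\theta)}$, which proves the first assertion.

If $\omega(n)\to\infty$, then for each $\eps>0$ we have $cn\ge n/\omega(n)$ for large $n$. The event in the second assertion therefore has probability at least $1-\eps$ for large $n$. As $\eps$ is arbitrary, its probability tends to $1$.
\end{proof}

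\begin{remark}[A shortcut using the local law]
If one grants the bound $\|f\|_\infty\le(\log n)^{150}\|f\|_2$ that \cite{GMMS} takes from \cite{HY}, then Section~\ref{sec:lp} and Lemma~\ref{lem:power} can be skipped. The proof of \eqref{eq:mass} applies directly to $h=f/\|f\|_2$, with $\eta=\eta(d,\alpha)$ and with probability $1-o(1)$, and gives $|S|\ge\eta n/\log^{300}n$. Thus Lemmas~\ref{lem:gauss}, \ref{lem:levels} and~\ref{lem:form} alone recover the original theorem from its original inputs.
\end{remark}

\end{document}
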